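\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lone}{\mathbf{L}^1}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{A Short Proof of the Existence and Stability\\ of Traveling Waves for Slow Erosion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a conservation law with nonlocal flux that models the slow erosion of a
granular slope. Guerra and Shen showed that it has exactly one traveling wave for each
total drop. Under a structural assumption on the solutions, they also showed that this
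wave attracts all monotone initial data. We give a short proof of both results.
A single equal-area rule produces all the waves, and their stability follows from
three applications of Gronwall's inequality to weighted integrals.
The proof needs neither the structural assumption nor the monotonicity of the data.
\end{abstract}

\textbf{keywords:} traveling waves, slow erosion, nonlocal conservation law, entropy inequality.

\section{Introduction}

We study the large time behavior of solutions of
\begin{equation}\label{eq:u}
u_t-\left(\exp\int_x^\infty f(u_x(t,y))\dd y\right)_x=0 .
\end{equation}
Here $u$, increasing in $x$, is the height of a granular slope over which a thin layer
of grains is flowing. The erosion function $f$ vanishes at the critical slope $1$.
Amadori and Shen \cite{AS1} obtained the equation as a limit of the model of Hadeler
and Kuttler \cite{HK}, and in \cite{AS2} they proved its well-posedness in the case where
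slopes stay bounded. If $f$ grows linearly, $u$ can develop jumps. Solutions with jumps
were constructed by front tracking in \cite{ShZh,CGS}, and by a backward Euler scheme
in \cite{BS}.

As in \cite{CGS}, we take the height as the space variable and the inverse slope
$z(t,u)=1/u_x$ as the unknown. With $g(z)=zf(1/z)$ the equation becomes
\begin{equation}\label{eq:z}
z_t-\big(g(z)\,G\big)_u=\mu,\qquad G(t,u)=\exp\int_u^\infty g(z(t,v))\dd v .
\end{equation}
A jump of the profile is now an interval on which $z=0$, and the measure $\mu$ maintains
the constraint $z\ge0$. Definition~\ref{def:sol} gives the precise meaning of
\eqref{eq:z}. Our hypotheses on $g$ are those of \cite{GS}:
\begin{equation}\label{eq:g}
g\in C^2([0,1]),\qquad g(1)=0,\qquad g(0)\ge0,\qquad g''<0 .
\end{equation}

For solutions with $0\le z\le1$ and $1-z\in\Lone$, Guerra and Shen \cite{GS} introduced
the drop and the total drop,
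\[
q(t,u)=-\int_u^\infty(1-z(t,v))\dd v\in[-D,0],\qquad D=\int_\R(1-z(t,v))\dd v .
\]
The number $D$ is independent of $t$. We assume $D>0$, since otherwise $z\equiv1$.
If $z<1$ a.e.\ where $-D<q<0$, the relation
\[
\zeta(t,q(t,u))=z(t,u)
\]
defines $\zeta(t,\cdot)$ on $(-D,0)$. Traveling waves correspond to stationary profiles
$\zeta(t,q)=Z(q)$. The main results of \cite{GS}, Theorems 3.1 and 4.1 there, state that
each $D$ has exactly one such profile, and that $\zeta(t,\cdot)\to Z$ in $\Lone$ if,
for some $u_0$,
\begin{equation}\label{eq:mono}
z(0,\cdot)=1\ \text{ on }(-\infty,u_0),\qquad
z(0,\cdot)\ \text{ is non-decreasing on }[u_0,\infty).
\end{equation}

The proof in \cite{GS} distinguishes four types of waves by intersecting implicitly
defined curves. It then traps the solution between envelopes, built in two stages on each
side, by following the characteristics and the shock front. For this it assumes that the
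solution consists at all times of at most one shock followed by an increasing, locally
Lipschitz part \cite[Assumption 4.1]{GS}. That assumption is supported there by a formal
argument. We know of no other proof of the result.

In this paper we use only the conservation law and the entropy inequalities, so no
characteristic or front has to be followed. Shocks enter the stability proof through one
inequality, which says that an exponential lies below its chords. We take from \cite{GS}
the drop variable, the functions $h,\phi,\psi$ below, and the idea of comparing $\zeta$
with translates of $\phi$. To make the comparison we put non-constant levels into the
entropy inequalities. This device goes back to Kruzhkov \cite{K}, and stationary solutions
serve as levels in the adapted entropies of \cite{BJ,AP}. We prove all that we use from
these sources.

Section 2 fixes the notion of solution and collects a few identities. Section 3 treats
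existence and uniqueness of the waves, and Section 4 their stability. Section 5 contains
two closing remarks.

\section{Basic analysis}

\subsection{The smooth stationary profile}

Write $g(z)=(1-z)h(z)$, that is, $h(z)=-\int_0^1g'(z+\tau(1-z))\dd\tau$.
By \eqref{eq:g}, $h\in C^1([0,1])$ and
\[
m:=\min h'>0,\qquad 0\le h_0:=h(0)<\sigma:=h(1).
\]
For $q\le0$ define
\[
\lambda(q)=\frac{\sigma}{1-\sigma q},\qquad
\phi(q)=h^{-1}\big(\max\{\lambda(q),h_0\}\big),
\]
and set $\phi(q)=1$ for $q>0$. The function $\phi$ is Lipschitz and non-decreasing, and
$\phi(q)<1$ for $q<0$. Since $\lambda'=\lambda^2$,
\begin{equation}\label{eq:phi}
h'(\phi)\,\phi'=h(\phi)^2\qquad\text{where }0<\phi<1 .
\end{equation}
We also need the continuous non-decreasing function
\[
\psi(\Delta)=\frac{e^{h_0\Delta}-1}{\Delta}\quad(\Delta>0),\qquad\psi(0)=h_0 .
\]

\subsection{Entropy solutions and admissible jumps}

A \emph{shock} at time $t$ is a maximal open interval $(u^-,u^+)$ on which $z(t,\cdot)=0$
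a.e. By \eqref{eq:u}, the point of the profile at height $u$ moves horizontally with speed
$-G_u=g(z)G$ outside the shocks. On a shock it moves with the Rankine--Hugoniot speed
$(G(t,u^-)-G(t,u^+))/(u^+-u^-)$. So let $E(t,\cdot)$ be the Lipschitz function obtained
from $G(t,\cdot)$ by \emph{replacing it with its chord on each shock}. In both cases the
speed is $V:=-E_u$, and the measure in \eqref{eq:z} is $\mu=(G-E)_{uu}$; compare \cite{BS}.

\begin{definition}\label{def:sol}
An \emph{entropy solution} of \eqref{eq:z} is a function $z$ with values in $[0,1]$ and
$1-z\in C([0,\infty);\Lone(\R))$ such that, in distributions on $t>0$,
\begin{align}
z_t&=V_u,\label{eq:weak}\\
\partial_t(z-c)^+&\le\partial_u\big[\one_{z>c}\,(g(z)-g(c))E\big]+\one_{z>c}\,g(c)E_u
\qquad\text{for all }c\in(0,1).\label{eq:ent}
\end{align}
\end{definition}

On $\{z>c\}$ we have $E=G$ and $E_u=G_u$ a.e., so \eqref{eq:ent} is the usual Kruzhkov
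inequality for the flux $-g(z)G$. For piecewise Lipschitz solutions it amounts to the Lax
conditions imposed in \cite[Section 2.2]{GS}, as we now check. For limits of approximate
solutions, see Remark~\ref{rm:limit}.

\begin{lemma}\label{lm:lax}
A piecewise Lipschitz solution of \eqref{eq:weak} satisfies \eqref{eq:ent} if and only if,
for a.e.\ $t$, each upward jump is the right end of a shock, whose length $\Delta$ and
right state $z^+$ satisfy
\begin{equation}\label{eq:lax}
h(z^+)-z^+(1-z^+)h'(z^+)\le\psi(\Delta).
\end{equation}
\end{lemma}

\begin{proof}
Away from jumps, \eqref{eq:ent} holds with equality. At a jump with traces $z^\pm,V^\pm$,
let $\ell$ be the affine function with $\ell(z^\pm)=V^\pm/E$. The jump has speed $-E\ell'$.
We have $\ell(z^\pm)=g(z^\pm)$, except on a side occupied by a shock. There
$\ell(0)=e^{-h_0\Delta}\psi(\Delta)\le g(0)$ at the left end of the shock, and
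$\ell(0)=\psi(\Delta)$ at the right end.

On the jump curve, \eqref{eq:ent} reduces to $\ell\le g$ between the two states if
$z^->z^+$, and to $\ell\ge g$ between them if $z^-<z^+$. Since $g$ is strictly concave, the
first condition always holds. The second can hold only at the right end of a shock, where
it means $\psi(\Delta)\ge g(z^+)-z^+g'(z^+)$. This is \eqref{eq:lax}.
\end{proof}

\subsection{The effective erosion rate}

Let $z$ be any entropy solution. Put $a=h(z)$ outside the shocks and $a=V/E$ on them.
Then $V=(1-z)\,aE$ a.e. On a shock $(u^-,u^+)$, the function $G$ is a multiple of
$e^{-h_0u}$, so $G\le E$ by convexity. Also $q_u=1$ there, so $u-u^-\le q+D$. Hence
\begin{equation}\label{eq:chord}
0\le a=\frac{G(t,u^-)/E(t,u)-1}{u-u^-}\le\psi(u-u^-)\le\psi(q+D)\qquad\text{on every shock.}
\end{equation}
In particular $a\le h_0$ at the left end. At the right end $a=\psi(u^+-u^-)$.

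It follows that $0\le V\le C(1-z)$, locally uniformly in time. Integrating \eqref{eq:weak}
in $u$, we find that $D$ is constant, so that $1\le E\le e^{\sigma D}$, and that $q$ is
Lipschitz with
\begin{equation}\label{eq:q}
q_u=1-z,\qquad q_t=-V\le0 .
\end{equation}

When $\zeta$ is defined, we regard $a$ as a function of $(t,q)$ and write $F(t,q)$ for $E$.
Thus $F_q=-aF$, the function $F$ is affine on each shock, and
\begin{equation}\label{eq:F}
F(t,q)=\exp\int_q^0h(\zeta(t,r))\dd r\qquad\text{outside the shocks.}
\end{equation}
Let $w$ be Lipschitz and suppose that $w(q(t,\cdot))$ has bounded support, locally
uniformly in $t$. Testing \eqref{eq:weak} with $w(q)$ and using \eqref{eq:q} gives
\begin{equation}\label{eq:cons}
\frac{d}{dt}\int_{-D}^0w\,\frac{\zeta}{1-\zeta}\dd q
=\frac{d}{dt}\int w(q)\,z\dd u=-\int w'(q)\,V\dd u=\int_{-D}^0w'F_q\dd q .
\end{equation}

\section{Existence and uniqueness of traveling waves}

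We locate the right end of the stationary shock by an equal-area rule:
\[
\Gamma(q)=\int_{-D}^q(h_0-\lambda(r))\dd r,\qquad
q_*=\max\{q\in[-D,0]:\ \Gamma(q)\ge0\}.
\]
The function $\Gamma$ is strictly concave and $\Gamma(-D)=0$. Moreover
\[
e^{\Gamma(q)}=\frac{1+(q+D)\,\psi(q+D)}{1+(q+D)\,\lambda(q)},\qquad
\Gamma'(-D)=\psi(0)-\lambda(-D).
\]
Therefore
\begin{equation}\label{eq:sign}
\lambda(q)<\psi(q+D)\ \text{ on }[-D,q_*),\qquad
\lambda(q)>\psi(q+D)\ \text{ on }(q_*,0].
\end{equation}
One of these two intervals may be empty.

A function $Z:(-D,0)\to[0,1)$ is a \emph{stationary profile} if some entropy solution with
total drop $D$ has $\zeta(t,\cdot)=Z$ for all $t$. Functions equal a.e.\ are identified.

\begin{theorem}\label{th:tw}
For each $D>0$ there is exactly one stationary profile, namely
\begin{equation}\label{eq:Z}
Z=0\ \text{ on }(-D,q_*),\qquad Z=\phi\ \text{ on }(q_*,0).
\end{equation}
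The corresponding solutions are traveling waves with speed $s=\max\{\sigma,\psi(D)\}$.
\end{theorem}

\begin{proof}
\textbf{Existence.} Let $Q$ be the inverse of $q\mapsto\int_{-D}^q(1-Z)^{-1}\dd r$,
extended by $-D$ to the left and, if necessary, by $0$ to the right.
Then $z=1-Q'(u-st)$ has drop $Q(u-st)$, and $\zeta=Z$.

We claim that $F=1-sq$. If $q_*=0$, then $s=\psi(D)$ by \eqref{eq:sign}, and $1-sq$ is the
chord of $e^{-h_0q}$ over $[-D,0]$. If $q_*<0$, then $s=\sigma$, and \eqref{eq:F} gives
$F=\exp\int_q^0\lambda=1-\sigma q$ on $[q_*,0]$. The same formula holds at $q=-D$ because
$\Gamma(q_*)=0$, and hence along the chord. This proves the claim.

Consequently $V=s(1-z)$, which gives \eqref{eq:weak}. The only possible upward jump is at
the right end of the shock. There $h(z^+)=\lambda(q_*)\le\psi(q_*+D)$, so
Lemma~\ref{lm:lax} gives \eqref{eq:ent}.

\textbf{Uniqueness.} Let $Z$ be any stationary profile. By \eqref{eq:cons},
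$\int w'F_q\dd q=0$ for all $w\in C_c^1(-D,0)$. So $F=1-sq$ for some $s\ge0$. Then
$V=s(1-z)$, and the solution travels with speed $s$. If $Z\equiv0$, then \eqref{eq:lax}
with $z^+=1$ gives $\lambda(0)\le\psi(D)$. Thus $q_*=0$ and \eqref{eq:Z} holds.

Otherwise $s>0$, and $a=s/(1-sq)$ is strictly increasing. Since $a\ge h_0$ a.e.\ outside
the shocks and $a\le h_0$ at the left end of a shock, a shock can only begin at $-D$.
Hence, for some $b\in[-D,0)$,
\[
Z=0\ \text{ on }(-D,b),\qquad h(Z)=\frac{s}{1-sq}\ \text{ on }(b,0).
\]
In particular $h_0<s\le\sigma$. If $s<\sigma$, then $Z$ stays away from $1$, so the drop
reaches $0$ at a finite height. There $z$ jumps up from $h^{-1}(s)>0$ to $1$, against
Lemma~\ref{lm:lax}. So $s=\sigma$, $a=\lambda$ and $Z=\phi$ on $(b,0)$. Finally,
$\lambda(b)=\psi(b+D)$ if $b>-D$, while $\lambda(-D)\ge\psi(0)$ if $b=-D$.
In both cases \eqref{eq:sign} yields $b=q_*$.
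\end{proof}

\begin{remark}
We have $q_*=-D$ exactly when $D\le1/h_0-1/\sigma$, with $1/0=\infty$. These are the waves
of Types 1 and 2 in \cite{GS}. We have $q_*=0$ exactly when $\psi(D)\ge\sigma$, which is
Type 4. The remaining waves are of Type 3.
\end{remark}

\section{Stability of traveling waves}

\begin{theorem}\label{th:stab}
Let $z$ be an entropy solution with total drop $D>0$. Assume that for every
$\varepsilon>0$ there is $c_\varepsilon\in(0,1)$ such that
\begin{equation}\label{eq:data}
z(0,u)\le c_\varepsilon\qquad\text{for a.e.\ $u$ with }-D<q(0,u)<-\varepsilon .
\end{equation}
Then $\zeta(t,\cdot)$ is defined for all $t\ge0$, and with $Z$ as in \eqref{eq:Z},
\[
\lim_{t\to\infty}\|\zeta(t,\cdot)-Z\|_{\Lone(-D,0)}=0 .
\]
\end{theorem}

All data of the form \eqref{eq:mono} satisfy \eqref{eq:data}. Indeed, for $\varepsilon<D$
choose $u_\varepsilon$ with $q(0,u_\varepsilon)=-\varepsilon$. Then
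$z(0,\cdot)\le z(0,u_\varepsilon)$ on $[u_0,u_\varepsilon]$, and $z(0,u_\varepsilon)<1$,
since otherwise the drop at $u_\varepsilon$ would vanish. So Theorem~\ref{th:stab} contains
\cite[Theorem 4.1]{GS}.

For the rest of this section $z$ is as in the theorem. By \eqref{eq:data} and $q_u=1-z$,
there is a finite $u_0$ with $q(0,u_0)=-D$. Since $q_t\le0$, we have $q(t,u)=-D$ for all
$u\le u_0$ and $t\ge0$. For the same reason, each set
$\{u>u_0:\ q(t,u)<-\varepsilon\}$ is bounded, locally uniformly in $t$.

\subsection{A weighted entropy inequality}

For a Lipschitz function $k(t,u)$ with values in $[0,1]$, define
\[
P=(1-z)\,E\,\big(a-h(k)\big),\qquad S=(g(k)E)_u-k_t,
\]
\[
\Omega_+(t)=\{u>u_0:\ z>k\},\qquad\Omega_-(t)=\{u>u_0:\ z\le k\}.
\]

\begin{lemma}\label{lm:main}
Let $w\ge0$ be Lipschitz on $[-D,0]$ with $w(-D)=0$. Fix one of the two signs, and suppose
that the measure of $\Omega_\pm(t)$ is locally bounded in $t$. Then
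$L_\pm(t)=\int_{\Omega_\pm(t)}w(q)\,|z-k|\dd u$ is continuous and, in distributions,
\begin{equation}\label{eq:main}
L_\pm'\le\pm\int_{\Omega_\pm(t)}\big[w\,S-(1-k)\,w'P\big]\dd u .
\end{equation}
Moreover, on any open set where $k=\phi(q+\text{\rm const})$ and $0<k<1$, we have a.e.
\begin{equation}\label{eq:S}
S=\big(\phi'-g(k)\big)P .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be a test function, and let $\rho_n\ge0$ be mollifiers supported in
$(0,1/n)$. Test \eqref{eq:ent} with $\chi\,\rho_n(c-k)$ and integrate over $c$.
In the terms containing $\rho_n'$, integrate by parts in $c\in(0,z)$. The boundary terms
vanish, and we get
\[
\iint\!\!\int_0^z\rho_n(c-k)\Big\{(z-c)\chi_t-(g(z)-g(c))E\chi_u
+\big[g(c)E_u+g'(c)Ek_u-k_t\big]\chi\Big\}\dd c\dd u\dd t\ge0 .
\]
Recall that $g(z)E=V$ a.e.\ on $\{z>0\}$. As $n\to\infty$, dominated convergence gives
\[
\partial_t(z-k)^+\le\partial_u\big[\one_{z>k}(V-g(k)E)\big]+\one_{z>k}\,S .
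\]
By \eqref{eq:weak}, $\partial_t(z-k)=\partial_u(V-g(k)E)+S$. Subtracting, we also have
\[
\partial_t(k-z)^+\le-\partial_u\big[\one_{z\le k}(V-g(k)E)\big]-\one_{z\le k}\,S .
\]
Multiply the relevant inequality by $w(q)$ and integrate in $u$. All the integrands are
bounded, so the hypothesis on $\Omega_\pm$ allows us to remove a cutoff at infinity.
Together with the continuity of $1-z$ in $\Lone$, it also gives the continuity of $L_\pm$.
By \eqref{eq:q}, the derivatives of $w(q)$ contribute $\mp w'$ times
\[
V(z-k)+(1-z)\big(V-g(k)E\big)=(1-k)P .
\]
This proves \eqref{eq:main}.

If $k=\phi(q+\text{const})\in(0,1)$, then \eqref{eq:q} gives
$S=(1-z)E\,\big[g'(k)\phi'+(\phi'-g(k))\,a\big]$. From $g'=(1-z)h'-h$ and \eqref{eq:phi} we
get $g'(k)\phi'=-(\phi'-g(k))\,h(k)$, and \eqref{eq:S} follows.
\end{proof}

\subsection{The upper bound}

Given $\varepsilon>0$, let $c(t)$ solve $c'=-g(c)^2$, $c(0)=c_\varepsilon$, and let it stay
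at $0$ if it gets there. Since $g>0$ on $(0,1)$, $c(t)$ decreases to $0$. It reaches $0$ in
finite time if $h_0>0$.

\begin{lemma}\label{lm:up}
The function $\zeta(t,\cdot)$ is defined for all $t\ge0$, and for every $\varepsilon>0$
\begin{equation}\label{eq:up}
\zeta(t,q)\le\max\{\phi(q+\varepsilon),\,c(t)\}\qquad\text{for a.e. }q\in(-D,0).
\end{equation}
In particular, $\int_{-D}^0(\zeta-\phi)^+\dd q\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Take $k=\max\{\phi(q+\varepsilon),c(t)\}$ and $w=q+D$. On $\Omega_+$ we have $k<1$, hence
$q<-\varepsilon$, so Lemma~\ref{lm:main} applies. On $\Omega_+$ we also have $z>0$, hence
$a=h(z)$ and $0\le P\le C(z-k)$. Where $k>c$, \eqref{eq:S} then gives $S\le C(z-k)$.
Almost everywhere on the part where $k=c$, we use $E\ge1$ to get
\[
S=-c'-g(c)g(z)E\le g(c)\big(g(c)-g(z)\big)E\le C(z-k).
\]
Thus $L_+'\le CL_+$. By \eqref{eq:data}, $L_+(0)=0$, and so $L_+\equiv0$.

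This says that $z\le k$ a.e.\ where $q>-D$. As $\varepsilon$ is arbitrary, $z<1$ a.e.\ where
$-D<q<0$. So $\zeta$ is defined and satisfies \eqref{eq:up}. For the last claim, let
$t\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\subsection{The lower bound to the right of $q_*$}

\begin{lemma}\label{lm:low}
As $t\to\infty$, $\int_{q_*}^0(\phi-\zeta)^+\dd q\to0$.
\end{lemma}

\begin{proof}
We may assume $q_*<0$. Fix $b\in(q_*,0)$. By \eqref{eq:sign} there is $\delta\in(0,m]$ such
that, for all small $\varepsilon>0$,
\[
\lambda(q-\varepsilon)\ge\psi(q+D)+\delta\qquad\text{on }[b,0].
\]
Take
\[
k=\phi(q-\varepsilon),\qquad w=\frac{(q-b)^+}{1-\phi(q-\varepsilon)},\qquad
\theta=1-\phi(-\varepsilon)>0 .
\]
On $\Omega_-$ we have $1-z\ge\theta$. So $\Omega_-$ has measure at most $D/\theta$, and
Lemma~\ref{lm:main} applies.

Only the part of $\Omega_-$ where $q>b$ contributes. There $0<k<1$ and
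$h(k)=\lambda(q-\varepsilon)$. Furthermore $h(k)-a\ge\delta(k-z)$, by $h'\ge m$ outside the
shocks and by \eqref{eq:chord} on them. Hence $P\le-\theta\delta(k-z)$.
Using \eqref{eq:S}, the identity $(1-k)w'=1+w\phi'$ and the bound $w\le D/\theta$,
we obtain from \eqref{eq:main}
\[
L_-'\le\int_{\Omega_-\cap\{q>b\}}\big(1+w\,g(k)\big)P\dd u\le-\frac{\theta^2\delta}{D}\,L_- .
\]
Since $q_u\le1$, it follows that
\[
\int_b^0(q-b)\big(\phi(q-\varepsilon)-\zeta\big)^+\dd q\le L_-(t)\to0 .
\]
As $\varepsilon$ is arbitrarily small, $(\phi-\zeta)^+\to0$ in measure on $(b,0)$.
This function is bounded by $1$ and $b>q_*$ is arbitrary, so the lemma follows.
\end{proof}

\subsection{Decay to the left of $q_*$}

\begin{lemma}\label{lm:shock}
As $t\to\infty$, $\int_{-D}^{q_*}\zeta\dd q\to0$.
\end{lemma}

\begin{proof}
We may assume $q_*>-D$, which forces $h_0>0$. Fix $b\in(-D,q_*)$. By \eqref{eq:sign} there
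is $\varepsilon\in(0,-b)$ with $\lambda(q+\varepsilon)\le\psi(q+D)$ on $[-D,b]$.
Consider times so large that $c(t)=0$ in \eqref{eq:up}. Using \eqref{eq:up} outside the
shocks and \eqref{eq:chord} on them, we have
\begin{equation}\label{eq:a}
a\le\psi(q+D),\qquad1-\zeta\ge\theta:=1-\phi(b+\varepsilon)>0\qquad\text{a.e.\ on }(-D,b).
\end{equation}
Let
\[
J(t)=\int_{-D}^b(q+D)(b-q)\,\frac{\zeta}{1-\zeta}\dd q .
\]
Apply \eqref{eq:cons} with $w=(q+D)(b-q)^+$, and integrate the term $(b-q)F_q$ by parts.
This gives
\[
J'=\int_{-D}^bT\dd q,\qquad T:=F-(q+D)F_q-F(t,-D).
\]

We claim that $T\le-I$ a.e., where $I:=\int_{-D}^q(h(\zeta)-h_0)\dd r\ge0$.
Outside the shocks, \eqref{eq:F} and \eqref{eq:a} give
\[
T=F\big[1+(q+D)a-e^{h_0(q+D)+I}\big]\le Fe^{h_0(q+D)}\big(1-e^{I}\big)\le-I .
\]
The same computation applies to the limit from the right at the left end of a shock, since
\eqref{eq:F} holds there and $a\le h_0$. Along the shock both $T$ and $I$ are constant,
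because $F$ is affine and $\zeta=0$. This proves the claim. Therefore
\[
J'\le-\int_{-D}^b(b-q)\big(h(\zeta)-h_0\big)\dd q
\le-m\int_{-D}^b(b-q)\,\zeta\dd q\le-\frac{m\theta}{D}\,J .
\]
So $J\to0$, and $\zeta\to0$ in measure on $(-D,b)$. Since $0\le\zeta\le1$ and $b<q_*$ is
arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stab}]
By \eqref{eq:Z},
\[
\|\zeta(t,\cdot)-Z\|_{\Lone}=\int_{q_*}^0(\zeta-\phi)^+\dd q
+\int_{q_*}^0(\phi-\zeta)^+\dd q+\int_{-D}^{q_*}\zeta\dd q .
\]
The three terms tend to $0$ by Lemmas \ref{lm:up}, \ref{lm:low} and \ref{lm:shock}.
\end{proof}

\section{Concluding remarks}

We have recovered the existence, uniqueness and stability theorems of \cite{GS} from the
conservation law and its entropy inequalities. We end with two comments on their scope.

\begin{remark}\label{rm:limit}
Theorem~\ref{th:stab} does not depend on how the solution is constructed, and for the
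existence theory we refer to \cite{ShZh,CGS,BS}. Those papers obtain solutions as limits,
so we record that Definition~\ref{def:sol} is stable under limits. Suppose that functions
$z_n$ with values in $[0,1]$ satisfy \eqref{eq:weak}--\eqref{eq:ent} up to errors that
vanish in distributions, and that $1-z_n\to1-z$ in $C([0,t_1];\Lone)$ for every $t_1$.

Then $G_n\to G$ uniformly on bounded time intervals. Inequality \eqref{eq:ent} involves only
$z$ and $G$. It passes to the limit whenever $\{z=c\}$ is a null set, and extends to all
$c$ by right continuity.

Let $\bar E$ be a weak-$*$ limit point of $E_n$. It is Lipschitz in $u$, and
$z_t=-\bar E_{uu}$. From $z_n(E_n-G_n)=0$ we get $\bar E=G$ outside the shocks, for a.e.\ $t$.
For a test function $\beta(u)\ge0$, the function $t\mapsto\int\beta z\dd u$ is Lipschitz, so
its derivative $-\int\beta''\bar E\dd u$ vanishes a.e.\ on its zero set. Letting $\beta$
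range over the rational translates and dilates of a mollifier, we see that $\bar E$ is
affine on every shock, for a.e.\ $t$. Thus $\bar E=E$, and $z$ is an entropy solution.
\end{remark}

\begin{remark}
Condition \eqref{eq:data} allows infinitely many shocks and unbounded variation.
Theorem~\ref{th:stab} therefore gives part of the extension to non-monotone data proposed in
\cite[Section 6]{GS}. It does not cover data that exceed $1$, data that come arbitrarily
close to $1$ at an intermediate value of the drop, or data with a tail at $u=-\infty$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS1} D.~Amadori and W.~Shen, \emph{The slow erosion limit in a model of granular
flow}, Arch. Ration. Mech. Anal. \textbf{199} (2011), 1--31.

\bibitem{AS2} D.~Amadori and W.~Shen, \emph{Front tracking approximations for slow erosion},
Discrete Contin. Dyn. Syst. \textbf{32} (2012), 1481--1502.

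\bibitem{AP} E.~Audusse and B.~Perthame, \emph{Uniqueness for scalar conservation laws with
discontinuous flux via adapted entropies}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{135}
(2005), 253--265.

\bibitem{BJ} P.~Baiti and H.~K.~Jenssen, \emph{Well-posedness for a class of $2\times2$
conservation laws with $L^\infty$ data}, J. Differential Equations \textbf{140} (1997),
161--185.

\bibitem{BS} A.~Bressan and W.~Shen, \emph{A semigroup approach to an integro-differential
equation modeling slow erosion}, J. Differential Equations \textbf{257} (2014), 2360--2403.

\bibitem{CGS} R.~M.~Colombo, G.~Guerra and W.~Shen, \emph{Lipschitz semigroup for an
integro-differential equation for slow erosion}, Quart. Appl. Math. \textbf{70} (2012),
539--578.

\bibitem{GS} G.~Guerra and W.~Shen, \emph{Existence and stability of traveling waves for an
integro-differential equation for slow erosion}, J. Differential Equations \textbf{256}
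(2014), 253--282. Our citations refer to the version arXiv:1303.4559.

\bibitem{HK} K.~P.~Hadeler and C.~Kuttler, \emph{Dynamical models for granular matter},
Granular Matter \textbf{2} (1999), 9--18.

\bibitem{K} S.~N.~Kruzhkov, \emph{First order quasilinear equations in several independent
variables}, Mat. Sb. \textbf{81} (1970), 228--255.

\bibitem{ShZh} W.~Shen and T.~Zhang, \emph{Erosion profile by a global model for granular
flow}, Arch. Ration. Mech. Anal. \textbf{204} (2012), 837--879.

\end{thebibliography}

\end{document}
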